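\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}[1]{\langle #1 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ld}{\lambda}
\newcommand{\af}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\uw}{\uparrow}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Homomorphisms between affine Weyl modules]
{On homomorphisms between Weyl modules over affine Lie algebras:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

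\begin{abstract}
A theorem of Lai gives conditions for the existence of a nonzero homomorphism
between two Weyl modules over an affine Lie algebra in characteristic $p$.
We show that it is false as stated, in type $\widetilde A_1$ and for every odd $p$.
We give a short proof of a corrected theorem, which covers every case in which
the original construction yields a nonzero vector, and we show that the added
hypothesis is necessary for all but finitely many primes.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Weyl modules whose highest weights are related by an affine reflection are often
connected by a nonzero homomorphism. In type $A$ this goes back to
Carter--Lusztig \cite{CL74} and Carter--Payne \cite{CP80}.
Franklin \cite{Fr81,Fr88} treated the other finite types using integral forms
of the elements of Shapovalov \cite{Sha72}. Lai \cite{Lai} adapted Franklin's
argument to affine Lie algebras. His proof uses integral PBW bases, integral
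Shapovalov elements, a factorization formula for the contravariant form, and
the BGG resolution.

We recall his statement, with notation as in Section \ref{sec:pre}.
Let $\gamma=\sum g_i\af_i$ be a positive real root, $D$ a positive integer and
$\eta\in I$. Let $\ld$ and $\mu=\ld-D\gamma$ be dominant integral weights.
The main theorem of \cite{Lai}, in its precise form \cite[Theorem 5.10]{Lai},
asserts that there is a nonzero homomorphism $V(\mu)\to V(\ld)$ under the
following three conditions.
\begin{enumerate}
\item[(L1)] (\emph{$\mu$ is mirrored to $\ld$.})
$\g{\ld+\rho,\gamma^\vee}=Mp^e+D$, where $M\in\ZZ$, $e\ge1$ and $D<p^e$.
\item[(L2)] (\emph{$\gamma$ is $\eta$-good.})
$(\af_\eta,\af_\eta)=(\gamma,\gamma)$, and the coefficient of $h_\eta$ in
$\gamma^\vee$, which then equals $g_\eta$, is prime to $p$.
\item[(L3)] (\emph{$D$ is small.})
$Dg_\eta<\g{\ld+\rho,\af_\eta^\vee}$ and $Dg_\eta<p^e$.
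\end{enumerate}

\emph{This assertion is false, so it cannot be proved at full strength.}
In type $\widetilde A_1$, for any odd prime $p$, the data
\begin{equation}\label{eq:cex}
\ld=(p-1)\varpi_0,\qquad \gamma=2\af_0+\af_1,\qquad D=1,\qquad \eta=0
\end{equation}
satisfy (L1)--(L3), but a $2\times2$ determinant shows that
$\Hom(V(\mu),V(\ld))=0$ (Proposition \ref{prop:cex}).

The missing hypothesis concerns the rational weight
\begin{equation}\label{eq:nu}
\nu=\ld-\frac{Mp^e}{g_\eta}\,\varpi_\eta,
\qquad\text{which satisfies}\qquad \g{\nu+\rho,\gamma^\vee}=D .
\end{equation}
Let $P(\nu)=M(\nu)/\sum_{j\ne\eta}M(s_j\cdot\nu)$ be the generalized Verma
module over $\CC$, and consider the condition
\begin{enumerate}
\item[(S)] $P(\nu)$ has a singular vector of weight $\nu-D\gamma$.
\end{enumerate}
It depends only on $(\gamma,D,\eta,\nu)$ and does not involve $p$.
Put $\kappa=(\gamma,\gamma)/\min_i(\af_i,\af_i)$. This is an integer, equal
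to $1$ if the Cartan matrix is symmetric.

\begin{thmA}
Assume \textup{(L1)--(L3)}.
\begin{enumerate}
\item[(1)] If \textup{(S)} holds, there is a nonzero homomorphism $V(\mu)\to V(\ld)$.
\item[(2)] Each of the following implies \textup{(S)}:
 \begin{enumerate}
 \item[(a)] $\gcd(g_\eta,\kappa M)=1$, for example $g_\eta=1$;
 \item[(b)] $Dg_j\le\ld(h_j)$ for all $j\ne\eta$;
 \item[(c)] the type is $\widetilde A_r$, and
 $D\bigl(\gcd(M,g_\eta)+g_j-g_\eta\bigr)\le\ld(h_j)$ for all $j\neq\eta$;
 \item[(d)] the vector $Z_\eta\overline v_\ld$ that defines the map in
 \cite{Lai} is nonzero.
 \end{enumerate}
\item[(3)] Suppose that \textup{(S)} fails. Every prime not dividing $g_\eta$
occurs in an instance of \textup{(L1)--(L3)} with the same $(\gamma,D,\eta,\nu)$.
For all but finitely many primes, every such instance has $\Hom(V(\mu),V(\ld))=0$.
\item[(4)] In type $\widetilde A_1$, \textup{(S)} is equivalent to \textup{(c)}.
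\end{enumerate}
\end{thmA}

Thus the instances of Lai's statement fall into families indexed by
$(\gamma,D,\eta,\nu)$. Either the statement is proved here for the whole family,
or it is false in that family for almost all $p$. By (b), it also becomes true if
the first inequality of (L3) is required for every simple root.
We do not determine the exceptional primes in (3), and outside type
$\widetilde A_1$ we do not have a closed numerical form of (S).

The proof rests on one congruence. Homomorphisms $V(\mu)\to V(\ld)$ form the
kernel modulo $p$ of a matrix $E(\ld)$ of raising operators. Along the line
$\ld+t\varpi_\eta$ the entries of this matrix are integer-valued polynomials in
$t$ of degree less than $p^e$. Hence $E(\ld)\equiv E(\nu)$ modulo $p$, and (S)
says that $E(\nu)$ has a kernel in characteristic $0$. None of the four tools
listed in the first paragraph is needed. For (1)--(3) we quote only the
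Kac--Kazhdan theorem and the standard presentation of integrable highest weight
modules, over $\CC$ and over $\ZZ$.

Varying the weight along $\varpi_\eta$, and using the divisibility of
$\binom{Mp^e}{m}$ by $p$, are ideas from the argument of Franklin and Lai.
Related periodicity results for $GL_n$ are proved in \cite{EMS24}.
Lemma \ref{lem:std} is the affine form of a familiar test for the nonvanishing
of standard maps between generalized Verma modules, due to Lepowsky \cite{Lep77};
see also Boe \cite{Boe85}.

\subsection{}
Section \ref{sec:pre} fixes notation and states the quoted results.
Section \ref{sec:sing} takes place in characteristic $0$ and proves (2).
Section \ref{sec:Weyl} proves (1) and (3).
Section \ref{sec:A1} contains the counterexample, which uses only the
definitions, and the proof of (4).

\section{Preliminaries}\label{sec:pre}

\subsection{Affine root systems}
Let $\fg$ be an affine Kac--Moody algebra over $\CC$, possibly twisted, with
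Cartan subalgebra $\fh$, Chevalley generators $e_i,f_i,h_i$ ($i\in I$) and
scaling element $d$; see \cite{Kac90}. We write $\af_i$, $s_i$, $\varpi_i$ for the
simple roots, simple reflections and fundamental weights, with $\varpi_i(d)=0$.
Let $\rho=\sum\varpi_i$ and $w\cdot\chi=w(\chi+\rho)-\rho$.
Integral weights take integer values on the $h_i$ and on $d$.

Let $Q$ be the root lattice, $\Phi^+$ the set of positive roots and $\delta$ the
basic imaginary root. For $x\in\RR Q$, let $x_i$ be the coefficient of $\af_i$ in
$x$. We normalize the invariant form to be rational on $Q$ and positive
semidefinite on $\RR Q$, and put $|x|^2=(x,x)$. Its radical in $\RR Q$ is
$\RR\delta$, and all $\delta_i$ are positive. For a real root $\beta$, the ratio
$|\beta|^2/\min_i|\af_i|^2$ is an integer, and the coroot is
\begin{equation}\label{eq:coroot}
\beta^\vee=\sum_i\beta_i^\vee h_i,\qquad
\beta_i^\vee=\beta_i\,|\af_i|^2/|\beta|^2\in\ZZ .
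\end{equation}
We read the element $h_\gamma$ of \cite{Lai} as $\gamma^\vee$, which is how it is
used there.

\subsection{Verma modules}
Let $U^-$ be the subalgebra of $U(\fg)$ generated by the $f_i$.
For $\chi\in\fh^*$, let $M(\chi)=U^-v_\chi$ be the Verma module and
$L(\chi)=U^-\overline v_\chi$ its simple quotient. A \emph{singular vector} in a
$\fg$-module is a nonzero weight vector killed by all $e_i$.

Write $x\uw y$, and call this a \emph{step along} $\beta\in\Phi^+$, if
\[
y-x=n\beta\quad\text{and}\quad n(\beta,\beta)=2(y+\rho,\beta)
\quad\text{for some } n\in\ZZ_{>0}.
\]
If $\beta$ is real, then $y=s_\beta\cdot x$ and $\g{x+\rho,\beta^\vee}=-n$.
Write $x\preceq y$ if there is a chain $x\uw\cdots\uw y$, possibly with no steps.

\begin{prop}[{\cite[Theorem 2]{KK79}}]\label{prop:KK}
$L(x)$ is a subquotient of $M(y)$ if and only if $x\preceq y$.
\end{prop}

If $\chi(h_j)\in\ZZ_{\ge0}$, then $f_j^{\chi(h_j)+1}v_\chi$ is singular and
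generates $M(s_j\cdot\chi)\subset M(\chi)$. When this holds for all $j\ne\eta$,
we put $P(\chi)=M(\chi)/\sum_{j\ne\eta}M(s_j\cdot\chi)$.
For dominant integral $\chi$, \cite[Corollary 10.4]{Kac90} gives
\begin{equation}\label{eq:pres}
L(\chi)\cong U^-\Big/\sum_{i\in I}U^-f_i^{\chi(h_i)+1}.
\end{equation}

\subsection{Weyl modules}
Let $U_\ZZ$ be the subring of $U(\fg)$ generated by the divided powers
$e_i^{(n)},f_i^{(n)}$ and by $\binom{h}{n}$ for $h\in\ZZ d+\sum\ZZ h_i$.
Let $U_\ZZ^-$ be the subring generated by the $f_i^{(n)}$. By Kostant's formula
\begin{equation}\label{eq:Kos}
e_i^{(a)}f_i^{(b)}=\sum_{k=0}^{\min(a,b)}
f_i^{(b-k)}\binom{h_i-a-b+2k}{k}e_i^{(a-k)},
\end{equation}
we have $U_\ZZ v_\chi=U_\ZZ^-v_\chi$ for integral $\chi$.
Let $\KK$ be an algebraically closed field of characteristic $p$.
The \emph{Weyl module} of a dominant integral weight $\ld$ is
$V(\ld)=L(\ld)_\ZZ\otimes\KK$, where $L(\ld)_\ZZ=U_\ZZ^-\overline v_\ld$.
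Homomorphisms are those of $U_\ZZ\otimes\KK$-modules.

The following universal property is standard. It is used tacitly in the last
step of the proof in \cite{Lai}.

\begin{lem}\label{lem:univ}
For dominant integral $\ld,\mu$, evaluation at $\overline v_\mu\otimes1$ gives
\[
\Hom(V(\mu),V(\ld))\cong
\{y\in V(\ld)_\mu\mid e_i^{(n)}y=0\text{ for all } i\in I,\ n\ge1\}.
\]
\end{lem}
\begin{proof}
The group $U_\ZZ^-$ has a $\ZZ$-basis such that each left ideal
$\sum_{n\ge a}U_\ZZ^-f_i^{(n)}$ is spanned by a subset of it, namely the canonical
basis specialized at $1$ \cite[Theorem 14.3.2 and \S33.1]{Lus93}.
So the quotient of $U_\ZZ^-$ by $\sum_i\sum_{n>\mu(h_i)}U_\ZZ^-f_i^{(n)}$ is
torsion-free. By \eqref{eq:pres} it is $L(\mu)_\ZZ$.

A nonzero $y$ in the right-hand side defines a homomorphism
$U_\ZZ^-v_\mu\otimes\KK\to V(\ld)$. To see that it factors through $V(\mu)$, let
$n$ be maximal with $y'=f_i^{(n)}y\neq0$; we must show $n\le\mu(h_i)$.
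Otherwise $N=2n-\mu(h_i)>n$, so $e_i^{(N)}y'=0$ by \eqref{eq:Kos}.
But $y'$ has $h_i$-weight $-N$ and is killed by all $f_i^{(k)}$ with $k\ge1$.
So \eqref{eq:Kos}, with $(e_i,f_i,h_i)$ replaced by $(f_i,e_i,-h_i)$, gives
$f_i^{(N)}e_i^{(N)}y'=y'$, a contradiction.
\end{proof}

\section{Construction of singular vectors}\label{sec:sing}
In this section and the next we assume (L1)--(L3), define $\nu$ by \eqref{eq:nu},
and put $\nu'=\nu-D\gamma=s_\gamma\cdot\nu$. For $j\ne\eta$, the numbers
$\nu(h_j)=\ld(h_j)$ and $\nu'(h_j)=\mu(h_j)$ are nonnegative integers.

\subsection{The standard map}
\begin{lem}\label{lem:std}
If $\nu'\not\preceq s_j\cdot\nu$ for every $j\ne\eta$, then \textup{(S)} holds.
\end{lem}
\begin{proof}
It is classical that $M(\nu)$ has a singular vector of weight $\nu'$; we recall
why. Let $H=\{\chi\in\fh^*\mid\g{\chi+\rho,\gamma^\vee}=D\}$. The $\chi\in H$
with $(\chi+\rho,\beta)\notin\QQ$ for all $\beta\in\Phi^+\setminus\{\gamma\}$ are
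dense in $H$. For these, the only weights $\preceq\chi$ are $\chi$ and
$\chi-D\gamma$. By Proposition \ref{prop:KK}, the maximal submodule of $M(\chi)$
is nonzero, and a vector of maximal weight in it is singular of weight
$\chi-D\gamma$. The existence of such a vector is a rank condition, closed in
$\chi$, so it holds on all of $H$.

If the singular vector in $M(\nu)$ had zero image in $P(\nu)$, then $L(\nu')$ would
be a subquotient of some $M(s_j\cdot\nu)$ with $j\ne\eta$.
Proposition \ref{prop:KK} excludes this.
\end{proof}

\subsection{Numerical criteria}
If a step between elements of $\nu+Q$ is along a real root $\beta$, then
$\g{\nu,\beta^\vee}\in\ZZ$. Since $p\nmid g_\eta$, this means that
\begin{equation}\label{eq:int}
g_\eta\mid M\beta_\eta^\vee .
\end{equation}

\begin{proof}[Proof of part \textup{(2)} of the Main Theorem]
In cases (a)--(c) we suppose that there is a chain
\begin{equation}\label{eq:chain}
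\nu'\preceq s_j\cdot\nu\uw\nu \qquad\text{with } j\neq\eta,
\end{equation}
and derive a contradiction. Lemma \ref{lem:std} then gives (S).

(a) Call a step along $\beta$ \emph{outer} if $\beta_\eta>0$. The other steps
are reflections in the group $W'=\g{s_i\mid i\ne\eta}$, and the dot action of $W'$
takes outer steps to outer steps. Consider the convex set
\[
B=\{x\in\RR Q\mid x_\eta=1,\ |x|\le|\gamma|/g_\eta\}.
\]
Since $\delta_\eta\ne0$, the function $|x|^2$ is strictly convex on the hyperplane
$x_\eta=1$. So $\gamma/g_\eta$ is an extreme point of $B$.

For an outer step in $\nu+Q$ along $\beta$, we claim that $\beta/\beta_\eta\in B$.
This is clear if $\beta$ is imaginary. If $\beta$ is real, then
$g_\eta\mid\beta_\eta^\vee$ by \eqref{eq:int}, and
$\beta_\eta^\vee\mid\kappa\beta_\eta$ by \eqref{eq:coroot} and (L2).
Hence $g_\eta\mid\beta_\eta$ as well, and the claim follows from
\[
g_\eta^2\le\beta_\eta\beta_\eta^\vee=\beta_\eta^2\,|\gamma|^2/|\beta|^2 .
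\]

The lowest step of \eqref{eq:chain} is outer, because $(\nu'+\rho,\af_i)>0$ for
$i\ne\eta$. We keep this step and go up the chain, joining $\nu'$ to a
$W'$-conjugate of each term by outer steps only. Indeed, suppose that we have
reached $w\cdot x$ and that the next step is $x\uw y$. If it is outer, we append
$w\cdot x\uw w\cdot y$. If it is not, $w\cdot x$ is already conjugate to $y$.
In the end we get
\[
w\cdot\nu-\nu'=\sum_k n_k\beta^{(k)},\qquad w\in W',\quad n_k>0,
\]
where the $\beta^{(k)}$ are the roots of the new steps. Comparing coefficients of
$\af_\eta$ shows that $(w\cdot\nu-\nu')/(Dg_\eta)$ is a convex combination, with
positive coefficients, of the points $\beta^{(k)}/\beta^{(k)}_\eta\in B$.
So $|w\cdot\nu-\nu'|\le D|\gamma|=|\nu-\nu'|$. On the other hand,
\[
|w\cdot\nu-\nu'|^2-|\nu-\nu'|^2=2(\nu-w\cdot\nu,\ \nu'+\rho),
\]
and $\nu-w\cdot\nu$ is a nonnegative combination of the $\af_i$ with $i\ne\eta$.
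Hence $w\cdot\nu=\nu$. The convex combination is therefore the extreme point
$\gamma/g_\eta$, so every $\beta^{(k)}$ equals $\gamma$. In particular the lowest
step of \eqref{eq:chain} already ends at $s_\gamma\cdot\nu'=\nu$, and is the only
step. This is impossible, since the top step is not outer.

(b) By \eqref{eq:chain}, the element
$\theta=s_j\cdot\nu-\nu'=D\gamma-(\ld(h_j)+1)\af_j$ is a nonnegative combination of
the roots of the steps. But $\theta_j<0$.

(c) Put $c=\gcd(M,g_\eta)$, $q=g_\eta/c$ and $\phi(x)=x_j-x_\eta+x_\eta/q$.
Let $\beta$ be the root of a step in \eqref{eq:chain}. If $\beta$ is imaginary or
$\beta_\eta=0$, then $\phi(\beta)\ge0$. Otherwise $\beta_\eta\ge q$ by
\eqref{eq:int}, and $\beta_j\ge\beta_\eta-1$ in type $\widetilde A_r$, so again
$\phi(\beta)\ge0$. Hence, with $\theta$ as in (b),
\[
0\le\phi(\theta)=D(c+g_j-g_\eta)-\ld(h_j)-1,
\]
contrary to the assumption.

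(d) This case serves only as a comparison with \cite{Lai}. The element $Z_\eta$
is a sum of elements of $U^-$ of weight $-D\gamma$ multiplied on the right by
polynomials in the $h_i$ with $i\ne\eta$, and all $e_i$ kill $Z_\eta v_\chi$ for
$\chi\in H$. So $Z_\eta v_\ld=zv_\ld$ and $Z_\eta v_\nu=zv_\nu$ with the same
$z\in U^-$. If $z\overline v_\ld\ne0$, then
$z\notin\sum_{i\ne\eta}U^-f_i^{\ld(h_i)+1}$, so $zv_\nu$ has nonzero image in $P(\nu)$.
\end{proof}

\section{Homomorphisms between Weyl modules}\label{sec:Weyl}

\subsection{The matrix of raising operators}
For $\chi\in\ld+\CC\varpi_\eta$, the modules $P(\chi)$ all have the same underlying
$U^-$-module
\[
P=U^-\Big/\sum_{j\ne\eta}U^-f_j^{\nu(h_j)+1}.
\]
Let $P^\theta$ be its component of degree $-\theta$, and let $P_\ZZ^\theta$ be the
corresponding component of the image of $U_\ZZ^-$. Since $P$ is defined over
$\QQ$, this is a lattice in $P^\theta$. Fix $\ZZ$-bases of these lattices, and let
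$E(\chi)$ be the matrix of the map
\[
P^{D\gamma}\longrightarrow\bigoplus_{i\in I}\bigoplus_{n=1}^{Dg_i}P^{D\gamma-n\af_i},
\qquad y\longmapsto\bigl(e_i^{(n)}y\bigr)_{i,n},
\]
computed in $P(\chi)$. For $n>Dg_i$, the operator $e_i^{(n)}$ kills $P^{D\gamma}$
for reasons of weight. The matrix $E(\nu)$ is rational and depends only on
$(\gamma,D,\eta,\nu)$. Condition (S) says that $\ker E(\nu)\ne0$.

\subsection{Reduction modulo $p$}
\begin{thm}\label{thm:red}
The entries of $E(\nu)$ lie in $\ZZ_{(p)}$, and $\Hom(V(\mu),V(\ld))$ is isomorphic
to the kernel over $\KK$ of the reduction of $E(\nu)$ modulo $p$.
\end{thm}
\begin{proof}
By \eqref{eq:pres}, the surjection $P(\ld)\to L(\ld)$ is injective on $P^\theta$
when $\theta_\eta\le\ld(h_\eta)$. It then identifies $P_\ZZ^\theta$ with the
$(\ld-\theta)$-weight space of $L(\ld)_\ZZ$. By (L3) this applies to every space in
the definition of $E$. So Lemma \ref{lem:univ} identifies $\Hom(V(\mu),V(\ld))$
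with the kernel of $E(\ld)$ modulo $p$.

Now let $\chi=\ld+t\varpi_\eta$. Commuting $e_i$ through a monomial in the $f_k$
shows that its action on $P$ is independent of $t$ if $i\ne\eta$, and has degree at
most $1$ in $t$ if $i=\eta$. So the entries of $E(\chi)$ are polynomials in $t$ of
degree at most $Dg_\eta$. They are integers for $t\in\ZZ$, since then
$U_\ZZ v_\chi=U_\ZZ^-v_\chi$. Newton's interpolation formula gives integer matrices
$E_m$ with
\[
E(\ld+t\varpi_\eta)=E(\ld)+\sum_{m=1}^{Dg_\eta}\binom tm E_m .
\]
Take $t=-Mp^e/g_\eta\in p^e\ZZ_{(p)}$. Then $t/k\in p\ZZ_{(p)}$ for $1\le k<p^e$, so
\[
\binom tm=\frac tm\prod_{k=1}^{m-1}\Bigl(\frac tk-1\Bigr)\in p\ZZ_{(p)}
\qquad\text{for } 1\le m\le Dg_\eta<p^e .
\]
Hence $E(\nu)\equiv E(\ld)$ modulo $p\ZZ_{(p)}$.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(3)} of the Main Theorem]
Reduction modulo $p$ cannot increase the rank of a matrix, so
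Theorem \ref{thm:red} gives (1).

If (S) fails, the columns of $E(\nu)$ are linearly independent. They remain so
modulo all but finitely many primes, and Theorem \ref{thm:red} gives the vanishing
in (3). Finally, keep $(\gamma,D,\eta,\nu)$ fixed and let $p$ be any prime not
dividing $g_\eta$. Choose $e$ with $p^e>Dg_\eta$, and then a large $M$ such that
$g_\eta$ divides the integer $Mp^e+g_\eta\nu(h_\eta)$. Then
$\ld=\nu+(Mp^e/g_\eta)\varpi_\eta$ and $\ld-D\gamma$ are dominant integral, and
(L1)--(L3) hold.
\end{proof}

\section{Type $\widetilde A_1$}\label{sec:A1}
Here $I=\{0,1\}$, $\af_0(h_1)=\af_1(h_0)=-2$, $\delta=\af_0+\af_1$, and we take
$|\af_i|^2=2$.

\subsection{A counterexample}
\begin{prop}\label{prop:cex}
Let $p$ be odd. The data \eqref{eq:cex} satisfy all hypotheses of
\cite[Theorem 5.10]{Lai}, but $\Hom(V(\mu),V(\ld))=0$.
\end{prop}
\begin{proof}
We have $\mu(h_0)=p-3$ and $\mu(h_1)=2$, so $\mu$ is dominant. Since
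$\gamma^\vee=2h_0+h_1$, we get $\g{\ld+\rho,\gamma^\vee}=2p+1$, which is (L1) with
$M=2$ and $e=1$. Condition (L2) holds because $g_0=2$, and (L3) holds because
$Dg_0=2<p=\g{\ld+\rho,\af_0^\vee}$.

Let $v$ be the highest weight vector of $V(\ld)$, and put $k=\ld(h_0)=p-1\ge2$.
Since $f_1v=0$, the weight space $V(\ld)_\mu$ is spanned by
\[
x=f_1f_0^{(2)}v\qquad\text{and}\qquad y=f_0f_1f_0v .
\]
Similarly, $a=f_0^{(2)}v$ and $b=f_1f_0v$ span the spaces of weights $\ld-2\af_0$
and $\ld-\delta$. Both are weights of $L(\ld)$, so $a$ and $b$ are nonzero.
The commutation relations give
\begin{align*}
e_1x&=h_1f_0^{(2)}v=4a, & e_0x&=f_1e_0f_0^{(2)}v=(k-1)b,\\
e_1y&=f_0h_1f_0v=4a,    & e_0y&=h_0f_1f_0v+f_0f_1h_0v=kb .
\end{align*}
Since
\[
\det\begin{pmatrix}4&4\\ k-1&k\end{pmatrix}=4\ne0\quad\text{in }\KK,
\]
no nonzero vector of $V(\ld)_\mu$ is killed by both $e_0$ and $e_1$.
\end{proof}

\begin{rmk}
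The argument of \cite{Lai} breaks at Corollary 5.3 there, which claims that
$Z_\eta\overline v_\ld\ne0$. Its proof passes from $Z_\eta\overline v_\ld=0$ to
$Z\overline v_\ld=0$, where $Z$ is the unmodified Shapovalov element. The
construction makes these two elements proportional only on the hyperplane $H$,
which does not contain $\ld$. For \eqref{eq:cex}, the element $Z_0$ is computed in
\cite[Example 4.4]{Lai}. At $h_1=0$ it equals $4f_0^2f_1$, which kills
$\overline v_\ld$.

The reducibility criteria of \cite[Section 6]{Lai} are deduced from Theorem 5.10
there, so their proofs need an extra hypothesis such as (a) or (c).
We have not recomputed the tables in that section.
\end{rmk}

\subsection{The exact condition}
We use one further known result: in type $\widetilde A_1$, if
$(\chi+\rho,\delta)\ne0$, every simple module has multiplicity at most one in
$M(\chi)$ \cite{Mal91}. This also follows from the character formula of
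\cite{KT00}, since the nonzero Kazhdan--Lusztig polynomials of a dihedral group
are all $1$.

\begin{proof}[Proof of part \textup{(4)} of the Main Theorem]
By part (2), it remains to show that (S) fails when (c) fails.
Write $I=\{\eta,j\}$ and put
\begin{gather*}
c=\gcd(M,g_\eta),\qquad q=g_\eta/c,\qquad \ep=g_j-g_\eta=\pm1,\\
b=\ld(h_j)+1,\qquad u=(\nu+\rho,q\delta)\in\ZZ .
\end{gather*}
Then $\gamma=cq\delta+\ep\af_j$, $D=cu+\ep b$, and $b-2\ep D=\mu(h_j)+1>0$.
Define positive real roots $\sigma,\tau$ and integers $m,n$ by
\[
\sigma=(c+\ep)q\delta-\ep\af_j,\quad \tau=q\delta-\af_j,\quad
m=D+\ep u,\quad n=b-2\ep D-u .
\]
We have $cm=D(c+\ep)-b$, so the failure of (c) means that $m\ge0$.
If $\ep=1$, then $cu=D-b<0$. If $\ep=-1$, then $0<u\le D+b$.
In both cases $u\ne0$ and $n>0$. Direct calculation gives
\begin{gather*}
(s_j\cdot\nu+\rho,\ \sigma)=m,\qquad (s_j\cdot\nu-m\sigma+\rho,\ \tau)=n,\\
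b\af_j+m\sigma+n\tau=D\gamma .
\end{gather*}
Hence $\nu'\uw s_j\cdot\nu-m\sigma\preceq s_j\cdot\nu$. By
Proposition \ref{prop:KK}, $L(\nu')$ occurs in $M(s_j\cdot\nu)$. Since $u\neq 0$, it
occurs only once in $M(\nu)$. So it does not occur in
$P(\nu)=M(\nu)/M(s_j\cdot\nu)$, and (S) fails.
\end{proof}

\end{document}
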